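\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\overline n}
\newcommand{\m}{\overline m}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cconv}{\overline{\mathrm{conv}}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem*{T1}{Theorem~\ref{ThmMain}}
\newtheorem*{T2}{Theorem~\ref{ThmThreeSpace}}
\newtheorem*{T3}{Theorem~\ref{ThmHull}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
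\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[$\cL_\infty$-spaces and embeddings into reflexive spaces]{On $\cL_\infty$-spaces which embed coarsely and uniformly into reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an infinite dimensional $\cL_\infty$-space can embed coarsely and uniformly into a reflexive Banach space. More precisely, for every $\lambda>2$ there is an infinite dimensional $\cL_{\infty,\lambda}$-space $X$ such that $(X,\|\cdot\|^\alpha)$ Lipschitz embeds into $(\sum_n\ell_\infty^n)_{\ell_p}$ whenever $2\leq p<\infty$ and $0<\alpha<\frac1p$. The threshold $\frac1p$ is optimal, and the unit ball of $X$ is an absolute uniform retract. We also prove a three-space theorem for coarse embeddings. It follows that every separable Banach space which coarsely embeds into a reflexive space is a subspace of a separable $\cL_\infty$-space with the same property.
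\end{abstract}

\maketitle

\section{Introduction}

In 2007, N.~Kalton proved that $c_0$ admits neither a coarse nor a uniform embedding into a reflexive Banach space \cite{Kalton2007} (definitions are collected in Section~\ref{SectionPrel}). The obstruction he found, called property~$\Q$, is a concentration inequality for maps defined on certain graphs of infinite degree. No obstruction can come from the finite subsets of $c_0$, because every locally finite metric space Lipschitz embeds into each of the reflexive spaces
\[Z_p=\Big(\sum_{n=1}^\infty\ell_\infty^n\Big)_{\ell_p},\qquad 1<p<\infty,\]
by a theorem of F.~Baudier and G.~Lancien \cite{BaudierLancien2008}.

The spaces which share the local structure of $c_0$ in the strong sense are the $\cL_\infty$-spaces. They do not merely contain the spaces $\ell_\infty^n$, they are exhausted by them. An infinite dimensional $\cL_\infty$-space is never reflexive. It does not Lipschitz embed into a reflexive space \cite{HeinrichMankiewicz}, and it does not embed coarsely or uniformly into a space of nontrivial type \cite{MendelNaor}. The classical examples contain $c_0$, so that Kalton's theorem applies to them. However, J.~Bourgain and F.~Delbaen \cite{BourgainDelbaen}, and then J.~Bourgain and G.~Pisier \cite{BourgainPisier}, built $\cL_\infty$-spaces with no subspace isomorphic to $c_0$. One is thus led to ask whether Kalton's theorem holds for the whole class.

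\begin{problem}\label{Prob1}
Is there an infinite dimensional $\cL_\infty$-space which embeds coarsely, or uniformly, into a reflexive Banach space?
\end{problem}

The closest result known to us is a recent theorem of J.~Su\'arez de la Fuente \cite{Suarez}, who gave the first examples of $\cL_\infty$-spaces with property~$\Q$. The Bourgain--Pisier construction places a given separable space $E$ inside an $\cL_\infty$-space, and it depends on a parameter $\eta\in(0,1)$. It is shown in \cite{Suarez} that the resulting space has property~$\Q$ when $E$ is reflexive and $\eta<(3-\sqrt5)/4$. This removes Kalton's obstruction, but it does not produce an embedding. It also points to a more demanding form of Problem~\ref{Prob1}.

\begin{problem}\label{Prob2}
Which separable Banach spaces are subspaces of an $\cL_\infty$-space that coarsely embeds into a reflexive space?
\end{problem}

We solve both problems. The answer to the first one is positive, and a single bi-H\"older map gives the coarse and the uniform embedding.

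\begin{T1}
For every $\lambda>2$ there is a separable infinite dimensional $\cL_{\infty,\lambda}$-space $X$ with the following property. For all $p\in[2,\infty)$ and $\alpha\in(0,\frac1p)$, there are $F\colon X\to Z_p$ and $C\geq1$ such that
\[\|x-y\|^\alpha\leq\|F(x)-F(y)\|\leq C\|x-y\|^\alpha\]
for all $x,y\in X$. In particular, $X$ embeds coarsely and uniformly into a reflexive space.
\end{T1}

The range of exponents is sharp up to its endpoint: the compression exponent of $X$ in $Z_p$ is exactly $\frac1p$ (Proposition~\ref{PropOptimal}).

The space $X$ is a Bourgain--Pisier space with $\eta<\frac12$, and the proof goes as follows. The space comes with a chain $(E_k)_k$ of finite dimensional subspaces. Going down this chain by best approximations, we attach to a vector a finite measure on the integers. This measure need not depend continuously on the vector. However, since $\eta<\frac12$, the tails of the measures attached to two nearby vectors have a fixed proportion of their mass in common. A convexity argument in Hilbert space turns this overlap into H\"older partitions of unity subordinate to neighbourhoods of the $E_k$'s (Theorem~\ref{ThmPartition}). These partitions allow us to glue finite dimensional embeddings.

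To deal with Problem~\ref{Prob2}, we prove a three-space theorem in which $\cL_\infty$-spaces play no role.

\begin{T2}
Let $E$ be a closed subspace of a Banach space $X$. Assume that $E$ coarsely embeds into a reflexive space, and that $X/E$ is separable and coarsely embeds into a stable metric space. Then $X$ coarsely embeds into a reflexive space.
\end{T2}

Since $Z_2$ is stable, it follows that the obvious necessary condition in Problem~\ref{Prob2} is sufficient.

\begin{T3}
Let $\lambda>2$. A separable Banach space coarsely embeds into a reflexive space if and only if it is linearly isometric to a subspace of a separable $\cL_{\infty,\lambda}$-space which coarsely embeds into a reflexive space.
\end{T3}

Our arguments also apply to the examples with property~$\Q$ from \cite{Suarez} described above, and show that they coarsely embed into reflexive spaces (Remark~\ref{RemarkSuarez}). Finally, we use the partitions of unity to prove that the unit ball of the space in Theorem~\ref{ThmMain} is an absolute uniform retract (Theorem~\ref{ThmRetract}). This is not automatic, since \cite{Suarez} also provides separable $\cL_\infty$-spaces whose unit ball is not a uniform retract of the ball of the bidual.

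Our method needs $\eta<\frac12$, and we make no claim for $\lambda\leq2$. We do not treat the endpoint $\alpha=\frac1p$, and we obtain Theorems~\ref{ThmThreeSpace} and~\ref{ThmHull} for coarse embeddings only.

\section{Preliminaries}\label{SectionPrel}

Banach spaces are real and $B_X$ is the closed unit ball of $X$. We write $t_+=\max\{t,0\}$. The coordinates of $\ell_2$ are indexed by $k\geq0$.

\subsection{Nonlinear embeddings}

Given a map $f\colon M\to N$ between metric spaces and $t\geq0$, put
\begin{align*}
\rho_f(t)&=\inf\{d(f(x),f(y))\colon d(x,y)\geq t\},\\
\omega_f(t)&=\sup\{d(f(x),f(y))\colon d(x,y)\leq t\},
\end{align*}
where $\inf\emptyset=\infty$. We say that $f$ is
\begin{enumerate}[(i)]
\item a \emph{coarse embedding} if $\omega_f$ is finite valued and $\rho_f(t)\to\infty$ as $t\to\infty$;
\item a \emph{uniform embedding} if $\omega_f(t)\to0$ as $t\to0$ and $\rho_f(t)>0$ for $t>0$;
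\item a \emph{Lipschitz embedding} if $\rho_f(t)\geq t/C$ and $\omega_f(t)\leq Ct$ for some $C\geq 1$ and all $t$.
\end{enumerate}
The \emph{compression exponent} of a Banach space $X$ in a Banach space $Y$ is the supremum of those $\alpha\geq 0$ for which there are $f\colon X\to Y$ and $C\geq1$ such that $\omega_f$ is finite valued and $\rho_f(t)\geq t^\alpha/C-C$ for all $t>0$. A complete metric space is an \emph{absolute uniform retract} if it is the range of a uniformly continuous retraction from every metric space containing it.

\subsection{Stability and weak compactness}

A metric space $(M,d)$ is \emph{stable} if
\[\lim_{m,\cU}\lim_{l,\mathcal V}d(x_m,y_l)=\lim_{l,\mathcal V}\lim_{m,\cU}d(x_m,y_l)\]
for all bounded sequences $(x_m)_m$, $(y_l)_l$ in $M$ and all nonprincipal ultrafilters $\cU,\mathcal V$ on $\N$. For $1\leq p<\infty$, the space $L_p$ and all $\ell_p$-sums of finite dimensional spaces are stable \cite{KrivineMaurey}. Every stable metric space coarsely embeds into a reflexive space \cite[Theorem 2.1]{Kalton2007}. In Section~\ref{SectionThreeSpace} we use the two classical tools on which that theorem rests.

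\begin{theorem}[Grothendieck \cite{Grothendieck}]\label{ThmGro}
Let $A$ be a bounded subset of the real or complex space $\ell_\infty(\Gamma)$. Assume that
\[\lim_m\lim_lf_m(\gamma_l)=\lim_l\lim_mf_m(\gamma_l)\]
for all sequences $(f_m)_m$ in $A$ and $(\gamma_l)_l$ in $\Gamma$ for which both sides exist. Then $A$ is relatively weakly compact.
\end{theorem}

\begin{theorem}[Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}]\label{ThmDFJP}
Let $W$ be a convex, symmetric and weakly compact subset of a Banach space $Y$. For $m\geq1$, let $\|\cdot\|_m$ be the gauge of $2^mW+2^{-m}B_Y$. Then
\[R=\Big\{y\in Y\colon \|y\|_R^2:=\sum_{m=1}^\infty\|y\|_m^2<\infty\Big\}\]
is a reflexive Banach space.
\end{theorem}

We shall apply the second one in the following form.

\begin{lemma}\label{LemmaCriterion}
Let $X$ be a Banach space. Assume that for every $n\geq1$ there are a Banach space $Y_n$, a map $\Theta_n\colon X\to B_{Y_n}$ with relatively weakly compact range and $t_n>0$ such that
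\begin{enumerate}[(i)]
\item $\|\Theta_n(x)-\Theta_n(x')\|\leq4^{-n}$ if $\|x-x'\|\leq n$, and
\item $\|\Theta_n(x)-\Theta_n(x')\|\geq1$ if $\|x-x'\|\geq t_n$.
\end{enumerate}
Then $X$ coarsely embeds into a reflexive space.
\end{lemma}

\begin{proof}
By Krein's theorem, the closed convex symmetric hull $W_n\subset B_{Y_n}$ of $\Theta_n(X)$ is weakly compact. Let $R_n$ be the space associated with $W_n$ in Theorem~\ref{ThmDFJP}. For $y\in2W_n$ we have $\|y\|_m\leq\min\{2^{1-m},2^m\|y\|\}$ and $\|y\|_1\geq\|y\|/3$. Hence $\|y\|^2/9\leq\|y\|_{R_n}^2\leq2$. If moreover $\|y\|\leq4^{-n}$, then
\[\|y\|_{R_n}^2\leq\sum_{m\leq n}4^m16^{-n}+\sum_{m>n}4^{1-m}\leq4^{1-n}.\]
So $F(x)=(\Theta_n(x)-\Theta_n(0))_n$ defines a map from $X$ into the reflexive space $(\sum_nR_n)_{\ell_2}$, and
\[\tfrac19\,\big|\{n\colon t_n\leq\|x-x'\|\}\big|\leq\|F(x)-F(x')\|^2\leq2\|x-x'\|+2.\qedhere\]
\end{proof}

\subsection{The Bourgain--Pisier construction}

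A Banach space is an \emph{$\cL_{\infty,\lambda}$-space} if each of its finite dimensional subspaces is contained in a finite dimensional subspace $G$ which is $\lambda$-isomorphic to $\ell_\infty^{\dim G}$. It is an \emph{$\cL_\infty$-space} if this holds for some $\lambda$. By a standard perturbation, the closure of an increasing union of such spaces $G$ is an $\cL_{\infty,\lambda'}$-space for every $\lambda'>\lambda$.

We give a name to the only metric property of the construction that we need. It is the case of three vectors in an inequality of Bourgain and Pisier \cite{BourgainPisier}; see also \cite{LopezAbad,Suarez}.

\begin{definition}
Let $\eta\in(0,1)$. An \emph{$\eta$-chain} in a Banach space $X$ is a sequence $E_0\subset E_1\subset\cdots$ of finite dimensional subspaces with dense union such that
\begin{equation}\label{EqChain}
\|z_1+z_2+z_3\|+(1-\eta)\sum_{i=1}^3\dist(z_i,E_{k-1})\leq\sum_{i=1}^3\|z_i\|
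\end{equation}
whenever $k\geq1$, $z_1,z_2,z_3\in E_k$ and $z_1+z_2+z_3\in E_{k-1}$.
\end{definition}

The next proposition is due to Bourgain and Pisier. We include its short proof, because the relation between $\eta$ and $\lambda$ matters here.

\begin{proposition}[\cite{BourgainPisier}]\label{PropBP}
Let $\eta\in(0,1)$, let $\lambda>1/\eta$ and let $E$ be a separable Banach space, possibly $\{0\}$. There are a Banach space $X$ containing $E$ isometrically and finite dimensional subspaces $G_0\subset G_1\subset\cdots$ with dense union in $X$ such that
\begin{enumerate}[(i)]
\item each $G_k$ is $\lambda$-isomorphic to $\ell_\infty^{\dim G_k}$, and
\item $X/E$ is infinite dimensional and the images of the $G_k$'s form an $\eta$-chain in $X/E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(d_k)_{k\geq1}$ be dense in $E$, and put $X_0=E$ and $G_0=\{0\}$. Suppose that $X_{k-1}=E+G_{k-1}$ has been defined and let $H=G_{k-1}+\R d_k$. As $\eta\lambda>1$, there are $m\in\N$, a proper subspace $S$ of $\ell_\infty^m$ and an isomorphism $u\colon S\to H$ with $\|s\|/\lambda\leq\|us\|\leq\eta\|s\|$ for $s\in S$. Define
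\[X_k=(\ell_\infty^m\oplus_1X_{k-1})/\{(s,-us)\colon s\in S\},\]
and write $[b,e]$ for the class of $(b,e)$. Since $\|s\|+\|e-us\|\geq\|e\|$, the map $e\mapsto[0,e]$ is an isometry, and we use it to identify $X_{k-1}$ with a subspace of $X_k$. Note that $[b,e]\in X_{k-1}$ if and only if $b\in S$, and that then $[b,e]=ub+e$. In particular $X_k\neq X_{k-1}$. Since $\|b+s\|+\|us\|\geq\|b\|/\lambda$, the space $G_k=\{[b,0]\colon b\in\ell_\infty^m\}$ is $\lambda$-isomorphic to $\ell_\infty^m$. It contains $H$, and $X_k=E+G_k$.

Let $X$ be the completion of $\bigcup_kX_k$. It remains to check \eqref{EqChain} for the spaces $E_k=X_k/E$. Let $z_1,z_2,z_3\in E_k$ have their sum in $E_{k-1}$, and let $\eps>0$. Lift $z_i$ to $[b_i,e_i]\in X_k$ with $\|b_i\|+\|e_i\|\leq\|z_i\|+\eps$. The sum of the three lifts lies in $X_{k-1}$, so it equals $u(\sum_ib_i)+\sum_ie_i$. Therefore
\[\Big\|\sum_iz_i\Big\|\leq\sum_i(\eta\|b_i\|+\|e_i\|)\leq\sum_i\|z_i\|+3\eps-(1-\eta)\sum_i\|b_i\|.\]
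As $\dist(z_i,E_{k-1})\leq\|b_i\|$, we obtain \eqref{EqChain}.
\end{proof}

\section{H\"older partitions of unity}\label{SectionPartition}

Throughout this section, $X$ is a Banach space with an $\eta$-chain $(E_k)_{k\geq0}$, where $\eta<\frac12$. We put
\[\gamma=1-2\eta\in(0,1),\qquad L=\frac{32}{\gamma}\qquad\text{and}\qquad D=\bigcup_{k\geq0}E_k.\]

For $k\geq1$, fix a map $\pi_k\colon E_k\to E_{k-1}$ which sends each vector to one of its nearest points in $E_{k-1}$. Given $x\in E_N$, define $x_k=x$ for $k\geq N$ and $x_{k-1}=\pi_k(x_k)$ for $1\leq k\leq N$. Since $\pi_k$ is the identity on $E_{k-1}$, the sequence $(x_k)_k$ does not depend on $N$. Let
\[m_k(x)=\|x_k-x_{k-1}\|=\dist(x_k,E_{k-1})\qquad\text{and}\qquad T_n(x)=\sum_{k>n}m_k(x)\]
for $k\geq1$ and $n\geq0$. Then $T_n(x)=0$ for $n\geq N$, and
\begin{equation}\label{EqTail}
\dist(x,E_n)\leq\|x-x_n\|\leq T_n(x).
\end{equation}
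A descent by best approximations is also used in \cite{Suarez}, in order to find centres for types. Here we compare the descents of two vectors, through the quantities
\[O_n(x,y)=\sum_{k>n}\min\{m_k(x),m_k(y)\}.\]

\begin{lemma}\label{LemmaOverlap}
For all $x,y\in D$ and $n\geq0$,
\[\gamma\big(T_n(x)+T_n(y)\big)\leq\|x-y\|+2O_n(x,y).\]
\end{lemma}

\begin{proof}
Apply \eqref{EqChain} to $z_1=x_k-y_k$, $z_2=x_{k-1}-x_k$ and $z_3=y_k-y_{k-1}$, whose sum is $x_{k-1}-y_{k-1}$. We have $\dist(z_1,E_{k-1})\geq|m_k(x)-m_k(y)|$, while $\|z_2\|=\dist(z_2,E_{k-1})=m_k(x)$ and $\|z_3\|=\dist(z_3,E_{k-1})=m_k(y)$. Hence
\[(1-\eta)|m_k(x)-m_k(y)|\leq\|x_k-y_k\|-\|x_{k-1}-y_{k-1}\|+\eta\big(m_k(x)+m_k(y)\big).\]
We sum over $k>n$ and use the identity $|a-b|=a+b-2\min\{a,b\}$. This gives
\[(1-\eta)\big(T_n(x)+T_n(y)-2O_n(x,y)\big)\leq\|x-y\|+\eta\big(T_n(x)+T_n(y)\big),\]
from which the lemma follows.
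\end{proof}

Next we keep only the last $r$ units of mass of the sequence $(m_k(x))_k$. If the total mass is less than $r$, the missing part is placed at $k=0$.

\begin{lemma}\label{LemmaRough}
For every $r>0$ there is a map $f\colon D\to\ell_2$, whose values are unit vectors with nonnegative coordinates, such that
\begin{enumerate}[(i)]
\item $\langle f(x),f(y)\rangle\geq\gamma/8$ whenever $\|x-y\|\leq\gamma r/4$, and
\item $\dist(x,E_k)<r$ whenever $f_k(x)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_0(x)=r-\min\{T_0(x),r\}$ and
\[\mu_k(x)=\min\{T_{k-1}(x),r\}-\min\{T_k(x),r\}\qquad(k\geq1).\]
These numbers are nonnegative and their sum is $r$. Put $f_k(x)=(\mu_k(x)/r)^{1/2}$. If $\mu_k(x)\neq0$, then $T_k(x)<r$, so (ii) follows from \eqref{EqTail}. Note also that
\begin{equation}\label{EqMu}
\mu_k(x)=\min\{m_k(x),r-T_k(x)\}\qquad\text{if }k\geq1\text{ and }T_k(x)<r.
\end{equation}

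Assume now that $\|x-y\|\leq\gamma r/4$, and let $\Omega=\sum_{k\geq 0}\min\{\mu_k(x),\mu_k(y)\}$. As $\langle f(x),f(y)\rangle\geq\Omega/r$, it suffices to show that $\Omega\geq\gamma r/8$. Let $n\geq0$ be the least integer such that $T_n(x)<r$ and $T_n(y)<r$. For $k>n$ we have $\mu_k(x)=m_k(x)$ and $\mu_k(y)=m_k(y)$. Thus
\begin{equation}\label{EqOmega}
\Omega\geq O_n(x,y)+\min\{\mu_n(x),\mu_n(y)\}.
\end{equation}
If $\max\{T_n(x),T_n(y)\}\geq r/2$, then Lemma~\ref{LemmaOverlap} gives $2O_n(x,y)\geq\gamma r/4$, as required.

So suppose that $T_n(x)<r/2$ and $T_n(y)<r/2$. If $n=0$, then $\mu_0(x)$ and $\mu_0(y)$ both exceed $r/2$, and so does $\Omega$. If $n\geq1$, then \eqref{EqMu} and \eqref{EqOmega} yield
\[\Omega\geq O_n(x,y)+\min\{m_n(x),m_n(y),r/2\}\geq\min\{O_{n-1}(x,y),r/2\}.\]
The minimality of $n$ implies that $T_{n-1}(x)+T_{n-1}(y)\geq r$. Hence Lemma~\ref{LemmaOverlap} gives $2O_{n-1}(x,y)\geq3\gamma r/4$, and again $\Omega\geq\gamma r/8$.
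\end{proof}

The map $f$ may be discontinuous, and its values at very close points may be almost orthogonal. We regularize it with the next lemma. Selecting points of convex sets by uniform convexity is a classical device in the theory of uniform retracts (see \cite[Chapter 1]{BenyaminiLindenstrauss}). What matters here is that the new value at $z$ stays in the closed convex hull of the old values near $z$.

\begin{lemma}\label{LemmaSmooth}
Let $(M,d)$ be a metric space, $s>0$ and $A\subset M$ be such that $\dist(z,A)<s$ for all $z\in M$. For every map $f\colon A\to B_{\ell_2}$ there is a map $g\colon M\to\ell_2$ such that, for all $z,z'\in M$,
\[g(z)\in\cconv\{f(x)\colon x\in A,\ d(x,z)\leq2s\}\quad\text{and}\quad\|g(z)-g(z')\|^2\leq\frac{4\,d(z,z')}{s}.\]
\end{lemma}

\begin{proof}
For $z\in M$ and $t\geq s$, consider the nonempty set
\[K_t(z)=\cconv\{f(x)\colon x\in A,\ d(x,z)\leq t\}.\]
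Let $g_t(z)$ be its element of minimal norm and let $h_z(t)=\|g_t(z)\|^2$. The function $h_z$ is nonincreasing and takes its values in $[0,1]$. If $t<t'$, the midpoint of $g_t(z)$ and $g_{t'}(z)$ lies in $K_{t'}(z)$, so the parallelogram law gives $\|g_t(z)-g_{t'}(z)\|^2\leq2(h_z(t)-h_z(t'))$. Thus $t\mapsto g_t(z)$ is continuous outside a countable set, and we can define
\[g(z)=\frac1s\int_s^{2s}g_t(z)\,dt\in K_{2s}(z).\]

Let $z,z'\in M$ and $\delta=d(z,z')$. The midpoint of $g_t(z)$ and $g_t(z')$ belongs to both $K_{t+\delta}(z)$ and $K_{t+\delta}(z')$. By the parallelogram law again,
\[\|g_t(z)-g_t(z')\|^2\leq2\big(h_z(t)-h_z(t+\delta)\big)+2\big(h_{z'}(t)-h_{z'}(t+\delta)\big).\]
Moreover,
\[\int_s^{2s}\big(h_z(t)-h_z(t+\delta)\big)\,dt=\int_s^{s+\delta}h_z(t)\,dt-\int_{2s}^{2s+\delta}h_z(t)\,dt\leq\delta,\]
and the same holds for $z'$. We conclude with Jensen's inequality.
\end{proof}

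We can now prove the main result of this section. The larger space $Y$ will only be needed in Section~\ref{SectionRetract}.

\begin{theorem}\label{ThmPartition}
Let $Y$ be a Banach space containing $X$, and let $s>0$. There is a map
\[\xi\colon\{z\in Y\colon\dist(z,X)<s\}\to\ell_2,\]
whose values are unit vectors with nonnegative coordinates, such that
\begin{enumerate}[(i)]
\item $\|\xi(z)-\xi(z')\|^2\leq L\|z-z'\|/s$ for all $z$ and $z'$, and
\item $\dist(z,E_k)\leq Ls$ whenever $\xi_k(z)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be given by Lemma~\ref{LemmaRough} for $r=16s/\gamma$. Apply Lemma~\ref{LemmaSmooth} to $f$, with $A=D$ and $M=\{z\in Y\colon\dist(z,X)<s\}$. The resulting map $g$ has nonnegative coordinates. Any two points of $D$ within $2s$ of $z$ are within $4s=\gamma r/4$ of each other. By Lemma~\ref{LemmaRough}(i), every convex combination of their images has squared norm at least $\gamma/8$. Therefore $\|g(z)\|^2\geq\gamma/8$.

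Put $\xi(z)=g(z)/\|g(z)\|$. Then
\begin{align*}
\frac{4\|z-z'\|}{s}\geq\|g(z)-g(z')\|^2&=\big(\|g(z)\|-\|g(z')\|\big)^2+\|g(z)\|\,\|g(z')\|\,\|\xi(z)-\xi(z')\|^2\\
&\geq\frac\gamma8\,\|\xi(z)-\xi(z')\|^2,
\end{align*}
which is (i). If $\xi_k(z)\neq0$, then $f_k(x)\neq0$ for some $x\in D$ with $\|x-z\|\leq2s$. By Lemma~\ref{LemmaRough}(ii), $\dist(z,E_k)\leq2s+r\leq Ls$.
\end{proof}

\section{Embeddings into \texorpdfstring{$Z_p$}{Zp}}\label{SectionEmbedding}

In this section we answer Problem~\ref{Prob1}. With Theorem~\ref{ThmPartition} at hand, we can rely on known techniques. At a fixed scale we glue local maps along a partition of unity, as M.~Dadarlat and E.~Guentner do in \cite{DadarlatGuentner}. We then sum over all scales, as P.~Assouad does in \cite{Assouad}. Note that every $\ell_p$-sum of countably many finite dimensional $\ell_\infty$-spaces is isometric to a subspace of $Z_p$.

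\begin{lemma}\label{LemmaOneScale}
Let $X$ be a Banach space with an $\eta$-chain, where $\eta<\frac12$, and let $L=32/(1-2\eta)$. For all $p\in[2,\infty)$ and $s>0$ there is a map $\Phi_s\colon X\to Z_p$ such that
\begin{enumerate}[(i)]
\item $\|\Phi_s(x)-\Phi_s(y)\|^p\leq L^p\min\{1,\|x-y\|/s\}$ for all $x,y\in X$, and
\item $\|\Phi_s(x)-\Phi_s(y)\|\geq\frac16$ whenever $\|x-y\|\geq6Ls$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(E_k)_k$ be the chain, let $\xi\colon X\to\ell_2$ be given by Theorem~\ref{ThmPartition}, and put $\tau=Ls$. For $k,j\geq0$, choose a finite $\tau$-dense subset $A_{k,j}$ of $(j+2)\tau B_{E_k}$. For $j\geq0$ and $a\in X$, let
\[\zeta_j(x)=\Big(1-\Big|\frac{\|x\|}{\tau}-j\Big|\Big)_+\qquad\text{and}\qquad\beta_a(x)=\Big(1-\frac{\|x-a\|}{3\tau}\Big)_+.\]
At most two of the numbers $\zeta_j(x)$ are nonzero, their sum is $1$, and $\sum_j|\zeta_j(x)-\zeta_j(y)|\leq2\|x-y\|/\tau$. Define
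\[\Phi_s(x)=\Big(\big(\xi_k(x)^{2/p}\,\zeta_j(x)\,\beta_a(x)\big)_{a\in A_{k,j}}\Big)_{k,j\geq0}\in\Big(\sum_{k,j\geq0}\ell_\infty(A_{k,j})\Big)_{\ell_p}.\]

We have $\|\Phi_s(x)\|\leq1$, so (i) holds when $\delta:=\|x-y\|\geq s$. Assume that $\delta<s$. As $p\geq2$, we have $|u^{2/p}-v^{2/p}|^p\leq|u-v|^2$ for $u,v\geq0$. Changing the three factors in the definition of $\Phi_s$ one at a time, we get
\[\|\Phi_s(x)-\Phi_s(y)\|\leq\Big(\frac{L\delta}{s}\Big)^{1/p}+\frac{2\delta}{\tau}+\frac{\delta}{3\tau}\leq\Big(L^{1/2}+\frac3L\Big)\Big(\frac\delta s\Big)^{1/p}\leq L\Big(\frac\delta s\Big)^{1/p}.\]
This proves (i).

For (ii), fix $j$ with $\zeta_j(x)\geq\frac12$. Then $\|x\|\leq(j+1)\tau$. If $\xi_k(x)\neq0$, some point of $E_k$ is within $\tau$ of $x$, and this point lies in $(j+2)\tau B_{E_k}$. So there is $a\in A_{k,j}$ with $\|x-a\|\leq2\tau$, that is, with $\beta_a(x)\geq\frac13$. Consequently $\|\Phi_s(x)\|^p\geq6^{-p}\sum_k\xi_k(x)^2=6^{-p}$. If $\|x-y\|\geq6\tau$, then $\beta_a(x)\beta_a(y)=0$ for every $a$. Hence $\Phi_s(x)$ and $\Phi_s(y)$ are disjointly supported, and $\|\Phi_s(x)-\Phi_s(y)\|\geq\|\Phi_s(x)\|\geq\frac16$.
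\end{proof}

\begin{theorem}\label{ThmChainEmbeds}
Let $X$ be a Banach space with an $\eta$-chain, where $\eta<\frac12$. If $p\in[2,\infty)$ and $\alpha\in(0,\frac1p)$, then $(X,\|\cdot\|^\alpha)$ Lipschitz embeds into $Z_p$.
\end{theorem}

\begin{proof}
With the maps of Lemma~\ref{LemmaOneScale}, put
\[F(x)=\big(2^{i\alpha}(\Phi_{2^i}(x)-\Phi_{2^i}(0))\big)_{i\in\Z}.\]
Let $x\neq y$ and $\delta=\|x-y\|$. Since $0<\alpha p<1$,
\begin{align*}
\sum_{i\in\Z}2^{i\alpha p}\|\Phi_{2^i}(x)-\Phi_{2^i}(y)\|^p&\leq L^p\sum_{2^i\leq\delta}2^{i\alpha p}+L^p\delta\sum_{2^i>\delta}2^{i(\alpha p-1)}\\
&\leq L^p\Big(\frac1{1-2^{-\alpha p}}+\frac1{1-2^{\alpha p-1}}\Big)\delta^{\alpha p}.
\end{align*}
The case $y=0$ shows that $F$ takes its values in $\ell_p(\Z;Z_p)$, which is isometric to a subspace of $Z_p$. The general case is the required upper estimate. For the lower one, choose $i\in\Z$ with $6L2^i\leq\delta<12L2^i$. Then
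\[\|F(x)-F(y)\|\geq\frac{2^{i\alpha}}6\geq\frac{\delta^\alpha}{6(12L)^\alpha}.\qedhere\]
\end{proof}

\begin{theorem}\label{ThmMain}
For every $\lambda>2$ there is a separable infinite dimensional $\cL_{\infty,\lambda}$-space $X$ with the following property. For all $p\in[2,\infty)$ and $\alpha\in(0,\frac1p)$, there are $F\colon X\to Z_p$ and $C\geq1$ such that
\[\|x-y\|^\alpha\leq\|F(x)-F(y)\|\leq C\|x-y\|^\alpha\]
for all $x,y\in X$. In particular, $X$ embeds coarsely and uniformly into a reflexive space.
\end{theorem}

\begin{proof}
Choose $\eta$ and $\lambda_0$ with $2<1/\eta<\lambda_0<\lambda$. Let $X$ be given by Proposition~\ref{PropBP} for $\eta$, $\lambda_0$ and $E=\{0\}$. It is a separable infinite dimensional $\cL_{\infty,\lambda}$-space, and $(G_k)_k$ is an $\eta$-chain in it. Apply Theorem~\ref{ThmChainEmbeds} and rescale the embedding.
\end{proof}

\section{Optimality}

We now check that the threshold $\frac1p$ cannot be improved. Let $[\M]^k$ be the set of increasing $k$-tuples in $\M\subset\N$, with the Hamming distance $d_H(\n,\m)=|\{i\colon n_i\neq m_i\}|$. The following statement is a special case of a theorem of N.~Kalton and N.~L.~Randrianarivony.

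\begin{theorem}[Theorem 4.2 of \cite{KaltonRandrianarivony}]\label{ThmKR}
Let $p\in(1,\infty)$, $k\in\N$ and $\eps>0$. For every Lipschitz map $f\colon([\N]^k,d_H)\to Z_p$ there is an infinite set $\M\subset\N$ such that $\diam f([\M]^k)\leq2\,\Lip(f)k^{1/p}+\eps$.
\end{theorem}

\begin{proposition}\label{PropOptimal}
Let $X$ be an infinite dimensional Banach space with an $\eta$-chain, where $\eta<\frac12$. For every $p\in[2,\infty)$, the compression exponent of $X$ in $Z_p$ equals $\frac1p$.
\end{proposition}

\begin{proof}
The exponent is at least $\frac1p$ by Theorem~\ref{ThmChainEmbeds}. For the converse, we may delete repetitions and assume that the chain $(E_k)_k$ is strictly increasing. Pick $u_k\in E_k$ with $\|u_k\|=\dist(u_k,E_{k-1})=1$, and let $\gamma=1-2\eta$. For $a\in E_{k-1}$ and $t\in\R$, inequality \eqref{EqChain} applied to $a+tu_k$, $-tu_k$ and $0$ gives $\|a+tu_k\|\geq\|a\|+\gamma|t|$. By induction, $\|\sum_kt_ku_k\|\geq\gamma\sum_k|t_k|$ for all finitely supported $(t_k)_k$.

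Let $F\colon X\to Z_p$ have a finite valued $\omega_F$, and define $f(\n)=F(u_{n_1}+\cdots+u_{n_k})$ on $[\N]^k$. Subdividing segments shows that $\omega_F(2j)\leq j\,\omega_F(2)$ for $j\in\N$. Hence $\Lip(f)\leq\omega_F(2)$. Every infinite set contains two disjoint $k$-tuples, so Theorem~\ref{ThmKR} yields
\[\rho_F(2\gamma k)\leq2\,\omega_F(2)k^{1/p}\]
for all $k\in\N$. Thus the compression exponent is at most $\frac1p$.
\end{proof}

\section{A three-space theorem}\label{SectionThreeSpace}

We turn to Problem~\ref{Prob2}. Over a bounded part of $X/E$, the space $X$ is a copy of $E$ up to a bounded error. We shall patch these copies by means of a stable kernel on $X/E$. To preserve weak compactness, we enumerate the copies and always use the first available one.

\begin{theorem}\label{ThmThreeSpace}
Let $E$ be a closed subspace of a Banach space $X$. Assume that $E$ coarsely embeds into a reflexive space, and that $X/E$ is separable and coarsely embeds into a stable metric space. Then $X$ coarsely embeds into a reflexive space.
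\end{theorem}

\begin{proof}
Let $q\colon X\to X/E$ be the quotient map. Let $h\colon E\to R$ and $\sigma\colon X/E\to(M,d)$ be coarse embeddings, with $R$ reflexive and $M$ stable. Fix $n\geq1$ and put $\eps=4^{-n}/3$. We construct a map $\Theta=\Theta_n$ as in Lemma~\ref{LemmaCriterion}.

Choose $A>0$ with $\max\{n,\omega_\sigma(n)\}\leq\eps A$, and $r>0$ with $\rho_\sigma(r)\geq A$. For $x,y\in X$, let
\[\kappa(x,y)=\Big(1-\frac{d(\sigma(qx),\sigma(qy))}{A}\Big)_+\Big(1-\frac{\big|\|x\|-\|y\|\big|}{A}\Big)_+.\]
Then $\kappa(x,x)=1$, and $\kappa(x,y)>0$ implies $\|qx-qy\|<r$.

Let $(v_j)_j$ be a sequence in $X$ whose image is dense in $X/E$. For $y\in X$, put
\[j(y)=\min\{j\colon\|qy-qv_j\|<2r\}.\]
If $\|qx-qv_j\|<3r$, choose $e_j(x)\in E$ with $\|x-v_j-e_j(x)\|<3r$. Otherwise, let $e_j(x)=0$. Each map $e_j$ is bounded on bounded sets. Since $\kappa(x,y)>0$ implies $\|qx-qv_{j(y)}\|<3r$, we have
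\begin{equation}\label{EqFibre}
\Big|\|e_{j(y)}(x)-e_{j(y)}(x')\|-\|x-x'\|\Big|\leq6r\qquad\text{if }\kappa(x,y)\,\kappa(x',y)>0.
\end{equation}
Choose $B>0$ with $\omega_h(n+6r)\leq\eps B$, and $t_n>6r$ with $\rho_h(t_n-6r)\geq\pi B$. Let $\Gamma=X\times B_{R^*}$. We define a map $\Theta$ from $X$ into the unit ball of the complex space $\ell_\infty(\Gamma)$, viewed as a real space, by
\[\Theta(x)(y,g)=\kappa(x,y)\exp\Big(\frac{\mathrm i}{B}\big\langle g,h(e_{j(y)}(x))\big\rangle\Big).\]

\emph{Close points.} Let $\|x-x'\|\leq n$ and $(y,g)\in\Gamma$. Then $|\kappa(x,y)-\kappa(x',y)|\leq2\eps$. If both values of $\kappa$ are nonzero, the two exponentials differ by at most $\eps$, by \eqref{EqFibre} and the choice of $B$. Hence $\|\Theta(x)-\Theta(x')\|\leq3\eps=4^{-n}$.

\emph{Distant points.} Let $\|x-x'\|\geq t_n$. If $\kappa(x',x)=0$, then $\Theta(x)$ and $\Theta(x')$ differ by $1$ at $(x,0)$. Otherwise, \eqref{EqFibre} shows that the vector $w=h(e_{j(x)}(x))-h(e_{j(x)}(x'))$ has norm at least $\pi B$. Pick $g\in B_{R^*}$ with $\langle g,w\rangle=\pi B$. At $(x,g)$ the two exponentials are opposite, so $\|\Theta(x)-\Theta(x')\|\geq1+\kappa(x',x)\geq1$.

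\emph{Weak compactness.} Let $(x_m)_m$ be a sequence in $X$, let $((y_l,g_l))_l$ be a sequence in $\Gamma$, and let $\cU$ be a nonprincipal ultrafilter on $\N$. By Theorem~\ref{ThmGro}, it is enough to show that
\begin{equation}\label{EqDouble}
\lim_{m,\cU}\lim_{l,\cU}\Theta(x_m)(y_l,g_l)=\lim_{l,\cU}\lim_{m,\cU}\Theta(x_m)(y_l,g_l).
\end{equation}
If $\lim_{m,\cU}\|x_m\|=\infty$ or $\lim_{l,\cU}\|y_l\|=\infty$, then both iterated limits of the second factor of $\kappa(x_m,y_l)$ vanish, and \eqref{EqDouble} holds. We may therefore assume that $(x_m)_m$ and $(y_l)_l$ are bounded. As $M$ is stable, the two iterated limits of $\kappa(x_m,y_l)$ then have a common value $\kappa_0$. If $\kappa_0=0$, both sides of \eqref{EqDouble} vanish again.

Suppose that $\kappa_0>0$. There is $m_0$ such that the set $I=\{l\colon\kappa(x_{m_0},y_l)>0\}$ belongs to $\cU$. Pick $j_0$ with $\|qx_{m_0}-qv_{j_0}\|<r$. For $l\in I$ we have $\|qy_l-qv_{j_0}\|<2r$, and so $j(y_l)\leq j_0$. Hence there is $j$ with $\{l\colon j(y_l)=j\}\in\cU$. The sequence $w_m=h(e_j(x_m))$ is bounded in the reflexive space $R$. Let $w$ be its weak limit along $\cU$, and let $g$ be the weak$^*$ limit of $(g_l)_l$ along $\cU$. Both iterated limits of $\langle g_l,w_m\rangle$ are equal to $\langle g,w\rangle$. So both sides of \eqref{EqDouble} are equal to $\kappa_0\exp(\mathrm i\langle g,w\rangle/B)$.

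All the hypotheses of Lemma~\ref{LemmaCriterion} are satisfied, and the theorem follows.
\end{proof}

\begin{theorem}\label{ThmHull}
Let $\lambda>2$. A separable Banach space coarsely embeds into a reflexive space if and only if it is linearly isometric to a subspace of a separable $\cL_{\infty,\lambda}$-space which coarsely embeds into a reflexive space.
\end{theorem}

\begin{proof}
Only one implication needs a proof. Let $E$ be a separable space which coarsely embeds into a reflexive space. Choose $2<1/\eta<\lambda_0<\lambda$, and let $X\supset E$ be given by Proposition~\ref{PropBP} for $\eta$ and $\lambda_0$. Then $X$ is a separable $\cL_{\infty,\lambda}$-space. By Theorem~\ref{ThmChainEmbeds}, the quotient $X/E$ coarsely embeds into the stable space $Z_2$. So Theorem~\ref{ThmThreeSpace} applies.
\end{proof}

\begin{remark}
The space of Theorem~\ref{ThmMain} has the Schur and Radon--Nikod\'ym properties \cite{BourgainPisier}. Neither of them is necessary for an $\cL_\infty$-space to embed coarsely into a reflexive space, as one sees by applying Theorem~\ref{ThmHull} to $L_1$.
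\end{remark}

\begin{remark}\label{RemarkSuarez}
The examples with property~$\Q$ in \cite{Suarez} are built with J.~L\'opez-Abad's version \cite{LopezAbad} of the Bourgain--Pisier construction. Each of them is a subspace of a space $\mathcal E$ which has a reflexive subspace $E$ such that $\mathcal E/E$ admits an $\eta$-chain with $\eta<(3-\sqrt5)/4$; see \cite[Section 3]{Suarez}. By Theorems~\ref{ThmChainEmbeds} and~\ref{ThmThreeSpace}, they all coarsely embed into reflexive spaces. This implies property~$\Q$, by \cite[Corollary 4.3]{Kalton2007}.
\end{remark}

\section{Uniform retractions}\label{SectionRetract}

In this last section, we use Theorem~\ref{ThmPartition} to average linear projections. For the general relation between partitions of unity and uniform retractions of balls, see \cite{Kalton2012}.

\begin{theorem}\label{ThmRetract}
Let $X$ be the space constructed in the proof of Theorem~\ref{ThmMain}. There is $C>0$ such that every Banach space $Y$ containing $X$ admits a retraction $\Pi\colon Y\to X$ with
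\[\|\Pi(z)-\Pi(z')\|\leq C\|z-z'\|+C\big(\|z-z'\|\max\{\dist(z,X),\dist(z',X)\}\big)^{1/2}\]
for all $z,z'\in Y$. In particular, $B_X$ is an absolute uniform retract.
\end{theorem}

\begin{proof}
Below, $C_1,C_2,C_3$ depend only on $\lambda$ and $\eta$. Each member $E_k=G_k$ of the $\eta$-chain of $X$ is $\lambda$-isomorphic to a finite dimensional $\ell_\infty$-space. So there is a linear projection $P_k$ from $Y$ onto $E_k$ with $\|P_k\|\leq\lambda$. The operator $Q_k=P_k-\mathrm{Id}$ satisfies $\|Q_kz\|\leq(1+\lambda)\dist(z,E_k)$.

Fix $s>0$, let $\xi$ be given by Theorem~\ref{ThmPartition}, and put $w_k=\xi_k^2$. For $z\in Y$ with $\dist(z,X)<s$, define
\[\Delta_s(z)=\sum_{k\geq0}w_k(z)Q_kz.\]
Then $z+\Delta_s(z)=\sum_kw_k(z)P_kz\in X$. Moreover $\|Q_kz\|\leq(1+\lambda)Ls$ whenever $w_k(z)>0$. For two such points $z$ and $z'$, the difference $w_k(z)Q_kz-w_k(z')Q_kz'$ equals
\[\min\{w_k(z),w_k(z')\}Q_k(z-z')+(w_k(z)-w_k(z'))_+Q_kz-(w_k(z')-w_k(z))_+Q_kz'.\]
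By the Cauchy--Schwarz inequality, $\sum_k|w_k(z)-w_k(z')|\leq2(L\|z-z'\|/s)^{1/2}$. It follows that
\begin{equation}\label{EqDelta}
\|\Delta_s(z)\|\leq C_1s\quad\text{and}\quad\|\Delta_s(z)-\Delta_s(z')\|\leq C_1\big(\|z-z'\|+(s\|z-z'\|)^{1/2}\big).
\end{equation}

For $i\in\Z$ and $t>0$, let $\varphi_i(t)=(1-|\log_2t-i|)_+$. These functions sum to $1$, and $\varphi_i$ vanishes outside $(2^{i-1},2^{i+1})$. Put $\Pi(z)=z$ for $z\in X$, and
\[\Pi(z)=z+\sum_{i\in\Z}\varphi_i(\dist(z,X))\,\Delta_{2^{i+2}}(z)\]
for $z\notin X$, where terms with a zero coefficient are omitted. Then $\Pi(z)\in X$ and $\|\Pi(z)-z\|\leq8C_1\dist(z,X)$.

Let $z,z'\in Y$. Put $\delta=\|z-z'\|$, $t=\dist(z,X)$ and $t'=\dist(z',X)$, and assume that $t'\leq t$. If $t\leq2\delta$, then $\|\Pi(z)-\Pi(z')\|\leq(1+32C_1)\delta$. Otherwise $t/2<t'\leq t$. Every $i$ with $\varphi_i(t)+\varphi_i(t')>0$ then satisfies $t<2^{i+2}<8t$. There are at most three such indices. For each of them, $\Delta_{2^{i+2}}$ is defined at both $z$ and $z'$, and $|\varphi_i(t)-\varphi_i(t')|\leq3\delta/t$. So \eqref{EqDelta} gives $\|\Pi(z)-\Pi(z')\|\leq C_2(\delta+(t\delta)^{1/2})$, which is the announced estimate.

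Finally, embed $X$ isometrically into $Y=\ell_\infty$. On $B_{\ell_\infty}$ we have $\|\Pi(z)-\Pi(z')\|\leq C_3\|z-z'\|^{1/2}$. If $M$ is a metric space containing $B_X$, the inclusion of $B_X$ into $B_{\ell_\infty}$ extends, coordinate by coordinate, to a $1$-Lipschitz map from $M$ into $B_{\ell_\infty}$. Composing it with $\Pi$, and then with the radial retraction of $X$ onto $B_X$, we obtain a $\frac12$-H\"older retraction of $M$ onto $B_X$.
\end{proof}

\end{document}
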